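\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\wind}{wind}
\newcommand{\Ch}{\mathrm{Ch}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\title{Soliton pumping in slowly varying lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the discrete cubic Schr\"odinger equation on a periodic lattice whose couplings go slowly through a cycle. It has been predicted that a soliton of low power advances in each cycle by the Chern number of the band from which it bifurcates. We prove that the soliton of the lowest band advances by the winding number of a Stokes constant, provided that this constant does not vanish. For nearest neighbour chains with three sites per cell the two integers can be prescribed independently. The prediction is therefore false, even at arbitrarily small power.
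\end{abstract}

\maketitle

\section{Introduction}
\label{in}

A nonlinear Thouless pump is described by the discrete Gross--Pitaevskii equation with slowly varying couplings:
\begin{equation}
\label{eq:nls}
i\partial_t u = H(\varepsilon t)u-|u|^2u , \qquad u(t)\in \ell^2(\ZZ;\CC^N), \qquad 0<\varepsilon\ll1 .
\end{equation}
Here $u_{n,r}$ is the amplitude at site $r$ of cell $n$, and the nonlinearity acts on each site separately. The linear part is
\[
(H(s)u)_n=\sum_{|j|\le R}H_j(s)u_{n+j}, \qquad H_{-j}=H_j^T ,
\]
where the real $N\times N$ matrices $H_j(s)$ are smooth and $1$-periodic in $s$. The power $\|u\|^2$ is conserved.

Let $E(k,s)$ be the lowest eigenvalue of the Bloch matrix $H(k,s)=\sum H_j(s)e^{ijk}$. It is even in $k$. We assume throughout that, for all $s$,
\begin{equation}
\label{eq:hyp}
\begin{gathered}
E(0,s) \text{ is simple}, \qquad E(k,s)>E(0,s) \text{ for } 0<|k|\le\pi,\\
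\kappa(s):=\tfrac12\partial_k^2E(0,s)>0 .
\end{gathered}
\end{equation}
Subtracting $E(0,s)$ from $H(s)$ only changes the phase of $u$, so we take $E(0,s)=0$.

If $E(k,s)$ is simple for all $(k,s)$, the lowest band has a Chern number. To define it, choose unit eigenvectors $\Psi(k,s)$ continuously on $[-\pi,\pi]\times\RR/\ZZ$. Then $\Psi(\pi,s)$ is a unimodular multiple of $\Psi(-\pi,s)$, and $\Ch$ is the winding number of the multiplier. By the theory of Thouless \cite{Th}, a filled band of noninteracting particles moves by $\Ch$ cells per cycle.

A soliton does not fill a band. Nevertheless J\"urgensen, Mukherjee and Rechtsman \cite{JMR} observed quantized motion of solitons in waveguide arrays. J\"urgensen and Rechtsman \cite{JR}, and Mostaan, Grusdt and Goldman \cite{MGG}, proposed the following law:
\begin{equation}
\label{eq:law}
\begin{minipage}{0.8\textwidth}
\emph{In the limit $\varepsilon\to0$, a soliton of sufficiently low power moves in each cycle by the Chern number of the band from which it bifurcates.}
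\end{minipage}
\end{equation}
We determine the displacement of the soliton of the lowest band, and find that \eqref{eq:law} does not hold in general.

The correct integer is defined as follows. Products and convolutions of vector valued functions are always taken componentwise, and $v\cdot w=\sum v_rw_r$. Let $e=e(s)$ be a real unit vector spanning $\ker H(0,s)$. For small $k$, the unit eigenvector for $E(k,s)$ whose product with $e$ is positive has the form $e+ikd+O(k^2)$, with $d$ real and $d\cdot e=0$. Put
\[
g=\sum_r e_r^4, \qquad b=\sqrt{2\kappa/g}.
\]
By Lemma \ref{l:phi} there is a unique continuous $\varphi:[0,2\pi)\to\CC^N$ with
\begin{equation}
\label{eq:phi}
H(k,s)\varphi(k)=(\varphi*\varphi*\varphi)(k), \qquad \varphi(k)=b(e+ikd)+O(k^2) \text{ as } k\to0,
\end{equation}
where the convolution is on the half line. We define the \emph{Stokes constant} by
\begin{equation}
\label{eq:S}
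S(s)=\sum_r \big({\bf 1}_{[0,\pi]}\varphi_r\big)^{*4}(2\pi)\in\CC .
\end{equation}
It is a smooth $1$-periodic function of $s$, and does not depend on the sign of $e$.

\begin{thm}
\label{t:1}
Assume \eqref{eq:hyp}, and suppose that $S(s)\ne0$ for all $s$. Let $D=\wind S$ be its winding number, and let $a(s)=\frac1{2\pi}\arg S(s)$ be a continuous branch. There is $P_0>0$ such that the following holds for $0<P<P_0$.

\noindent
{\rm(i)} There is a smooth family of real solutions $Q(s)\in\ell^2$, $s\in\RR$, of
\[
(H(s)+h^2)Q=Q^3, \qquad \|Q\|^2=P, \qquad h=h(s)=\frac{gP}{4\sqrt\kappa}+O(P^2),
\]
with $Q_n=\sqrt{2/g}\,h\sech\big(h(n-a(s))/\sqrt\kappa\big)\,e+O(h^2)$ uniformly in $n$, and
\begin{equation}
\label{eq:shift}
Q_n(s+1)=\pm Q_{n-D}(s).
\end{equation}

\noindent
{\rm(ii)} Let $\delta\in(0,1)$. If $u$ solves \eqref{eq:nls} with $\|u(0)\|^2=P$ and $\|u(0)-Q(0)\|\le\varepsilon<\varepsilon_0$, then for a real function $\gamma(t)$,
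\begin{equation}
\label{eq:t1}
\|u(t)-e^{i\gamma(t)}Q(\varepsilon t)\|\le C\varepsilon^{1-\delta}, \qquad 0\le t\le\frac{\delta\log(1/\varepsilon)}{C\varepsilon}.
\end{equation}
The constants $C$ and $\varepsilon_0$ depend only on $H$, $P$ and $\delta$.
\end{thm}

Thus the soliton moves by $D$ cells per cycle. We compare $D$ with $\Ch$ for the nearest neighbour chain, with sites $j=Nn+r$, $0\le r<N$:
\begin{equation}
\label{eq:chain}
\begin{gathered}
(H(s)u)_j=-J_ju_{j+1}-J_{j-1}u_{j-1}+V_ju_j,\\
J_j=1+\alpha\Re\big(\tau(s)e^{-2\pi i(j+1/2)/N}\big), \qquad
V_j=2-2\alpha\Re\big(\beta(s)e^{-2\pi ij/N}\big).
\end{gathered}
\end{equation}
Here $\beta$ and $\tau$ are smooth loops in $\CC$. For $N=2$, which is the Rice--Mele model, only the real part of $\beta$ and the imaginary part of $\tau$ matter. In that case we take $\beta$ real and $\tau$ imaginary.

\begin{thm}
\label{t:2}
For each $N\ge2$ there is $\theta_N\in(0,1)$ with the following property. Suppose that $\beta+\tau$ and $\beta+\theta_N\tau$ never vanish, and that $\alpha>0$ is small enough. Then \eqref{eq:chain} satisfies the hypotheses of Theorem \ref{t:1}, its lowest band is isolated, and
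\[
\Ch=\wind(\beta+\tau), \qquad D=\wind(\beta+\theta_N\tau).
\]
In particular, for $N\ge3$ every pair $(\Ch,D)\in\ZZ^2$ occurs.
\end{thm}

For example, let $N=3$ and $\theta_3<\lambda<1$. If $\beta=\lambda e^{2\pi is}$ and $\tau=1$, the band is topologically trivial but the soliton advances by one cell per cycle. If $\beta=\lambda$ and $\tau=e^{2\pi is}$, the Chern number is $1$ but the soliton returns to its starting point. The lattice is fixed before $P$ is chosen, so the nonlinearity can be arbitrarily small compared with the band gap. On the other hand $D=\Ch$ in Theorem \ref{t:2} if $N=2$, if $\beta\equiv0$, or if $\tau\equiv0$. These are weakly modulated versions of the models on which \eqref{eq:law} is usually tested.

The arguments for \eqref{eq:law} in \cite{JR,MGG} expand $u$ in Wannier functions and discard the nonlinear terms which couple different Wannier functions. Those terms do not become relatively small as $P\to0$. Departures from \eqref{eq:law} have been seen in experiments and simulations at larger power \cite{Fu,JMJR}. The closest earlier work is that of Tao, Wang and Xu \cite{TWX}. They found numerically, at fixed power in a two component model, solitons which pass between Wannier centres and do not move by the Chern number. See also \cite{JZ} for intersite nonlinearities, and \cite{HCL} for a description of the displacement in terms of the soliton itself. At low power \eqref{eq:law} has remained the standard description, see for instance \cite{WLSZ}. We know of no earlier theorem on the displacement, and of no earlier formula for it in the limit $P\to0$ other than \eqref{eq:law}.

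Our proof is based on the effective Hamiltonian method of Holmer and Zworski \cite{HZ}. They showed that a soliton in an external potential $V$ is governed, to high accuracy, by the restriction of the full Hamiltonian to the manifold of free solitons. That restriction contains $\sech^2*V$ in place of $V$. The component orthogonal to the manifold influences the soliton only at second order.

In our problem the lattice takes the place of $V$. As in the work of Bernier and Faou \cite{BF}, we interpolate sequences by band limited functions. The Hamiltonian becomes a translation invariant functional plus a term with the coefficient $\cos2\pi x$. The first part has a manifold of solitons $\eta(\cdot-a)$, $a\in\RR$, and the restriction of the second part to this manifold is
\begin{equation}
\label{eq:Heff}
-\frac12\sum_r\int\cos(2\pi x)\,\eta_r(x-a)^4\,dx
=-\pi e^{-\pi^2\sqrt\kappa/h}\Big(\Re\big(Se^{-2\pi ia}\big)+O(h^{1/2})\Big).
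\end{equation}
This is exponentially small, but the contribution of the orthogonal component is smaller still, by a factor of $h$. The soliton therefore sits at a minimum of \eqref{eq:Heff}. A Lyapunov functional with a corrector, also modelled on \cite{HZ}, shows that it follows this minimum.

It is essential to use the exact profile $\eta$ in \eqref{eq:Heff}. The hyperbolic secant would replace $\varphi$ by a constant and would always give $D=0$. The main work is thus to find the exponentially small Fourier tail of $\eta$. Convolution equations for such tails go back to the formal method of Akylas and Yang \cite{AY}, which was used in \cite{HAY} to locate solitons in static periodic media. For rigorous results on related exponentially small quantities see \cite{Ge,JW}. The finite dimensional reduction is of the kind introduced by Floer and A.~Weinstein \cite{FW}, and the Lyapunov method is due to M.~I.~Weinstein \cite{We}. Nonlinear adiabatic theorems in other settings are proved in \cite{Sp,GG,FJ,BS}.

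In \S\ref{s:ham} we split the Hamiltonian and solve \eqref{eq:phi}. Estimates on the linearized operator are given in \S\ref{s:spec} and used in \S\ref{s:man} to construct $\eta$. The effective Hamiltonian is justified in \S\ref{s:eff}. Theorems \ref{t:1} and \ref{t:2} are proved in \S\ref{s:t1} and \S\ref{s:t2}.

\section{The Hamiltonian structure and the Stokes constant}
\label{s:ham}

This section fixes the notation and shows that $S$ is well defined. Until the end of \S\ref{s:eff}, $h>0$ is a small free parameter. We usually suppress $s$, and all estimates are uniform in $s$. We write
\[
\rho=\rho(k)=h+|k|, \qquad \sigma=\frac{\pi\sqrt\kappa}{2h}.
\]

\subsection{Band limited interpolation}
We normalize the Fourier transform by $u(x)=\int\hat u(k)e^{ikx}dk$, so that $\widehat{uv}=\hat u*\hat v$. Let $X\subset L^2(\RR;\RR^N)$ consist of the functions with $\hat u$ supported in $[-\pi,\pi]$. Restriction to $\ZZ$ is an isometry of $X$ onto $\ell^2(\ZZ;\RR^N)$, and we identify the two spaces. Their inner product and norm are written $\la\cdot,\cdot\ra$ and $\|\cdot\|$. On $X$ the operator $H$ is the Fourier multiplier $H(k)$. Since $\partial_x$ is bounded on $X$, real translations act smoothly.

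Real solutions of $(H+h^2)u=u^3$ on the lattice are the critical points of
\[
\cE(u)=\frac12\la(H+h^2)u,u\ra-\frac14\sum_{n,r}u_{n,r}^4 .
\]
For $u\in X$ the Fourier transform of $u^4$ is continuous and vanishes for $|k|\ge4\pi$. Hence Poisson summation gives
\begin{equation}
\label{eq:split}
\begin{gathered}
\cE(u(\cdot-a))=\cE_0(u)+\cU(a,u),\qquad
\cE_0(u)=\frac12\la(H+h^2)u,u\ra-\frac14\sum_r\int u_r^4\,dx,\\
\cU(a,u)=-\frac12\sum_r\int\cos(2\pi(x+a))\,u_r^4\,dx .
\end{gathered}
\end{equation}
The functional $\cE_0$ is invariant under all translations. Its critical points solve $u=G(u^3)$, where $G$ is the multiplier ${\bf 1}_{[-\pi,\pi]}(k)(H(k)+h^2)^{-1}$.

We also use the inner product $(u,v)_h=\la(H+h^2)u,v\ra$ on $X$, with norm $\|\cdot\|_h$. By \eqref{eq:hyp} we have $H(k)+h^2\ge c\rho^2$, so that
\begin{equation}
\label{eq:sob}
\|\rho\hat w\|_{L^2}\le C\|w\|_h, \qquad \|w\|\le h^{-1}\|w\|_h, \qquad \|w\|_{L^\infty}\le Ch^{-1/2}\|w\|_h .
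\end{equation}

\subsection{The band edge}
We have $E(k)=\kappa k^2+O(k^4)$, and the corresponding eigenvector is $e+ikd+O(k^2)$. Thus for $|k|\le\pi$, $0\le h\le1$, $\rho>0$,
\begin{equation}
\label{eq:res}
(H(k)+h^2)^{-1}=\frac{(e+ikd)(e-ikd)^T}{\kappa k^2+h^2}+O(1)=\frac{ee^T}{\kappa k^2+h^2}+O(\rho^{-1}).
\end{equation}
If $k=k_1+k_2+k_3$ with $|k_j|\le\pi$, and $v_j=b(e+ik_jd)+O(k_j^2)$, then $v_1v_2v_3=b^3(e^3+ike^2d)+O(\sum k_j^2)$. The linear terms cancel in the product with $e-ikd$:
\begin{equation}
\label{eq:cancel}
(e-ikd)\cdot(v_1v_2v_3)=gb^3+O\Big(\sum k_j^2\Big), \qquad gb^3=2\kappa b .
\end{equation}
Finally, on $\CC^N$ we define
\[
\ell(v)=g^{-1}\sum_re_r^3v_r, \qquad |v|_e=\max(|\ell(v)|,|v|).
\]
Then $\ell(e)=1$ and $|\ell(v)e|_e\le|v|_e$.

\subsection{The convolution equation}

\begin{lem}
\label{l:phi}
Problem \eqref{eq:phi} has a unique continuous solution on $[0,2\pi)$. On compact subintervals it depends smoothly on the coefficients of $H$.
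\end{lem}

\begin{proof}
We look for a fixed point of $\varphi\mapsto H(k)^{-1}\varphi^{*3}$ of the form $b(e+ikd)+v$, using the norm $\sup_{0<k\le k_0}k^{-2}|v(k)|_e$. By \eqref{eq:res} with $h=0$ and \eqref{eq:cancel}, the image of $b(e+ikd)$ is $b(e+ikd)+O(k^2)$. At any $\varphi=be+O(k)$ the derivative of the map is
\[
v\longmapsto 3H(k)^{-1}(\varphi*\varphi*v)=\frac{6e}{k^2}\int_0^k(k-p)\,\ell(v(p))\,dp+O\Big(\int_0^k|v|\Big).
\]
Its norm is at most $\frac12+Ck_0$. So the map is a contraction of any large ball, once $k_0$ is small. This gives existence, uniqueness and smooth dependence near $0$.

Suppose that $\varphi$ is known on $[0,k_0]$. For $k\le2k_0$, at most one of the three arguments in $\varphi^{*3}(k)$ exceeds $k_0$. Since $H(k)$ is invertible for $0<k<2\pi$, the equation on $[k_0,2k_0]\cap[0,2\pi)$ is a linear Volterra equation of the second kind. Repeating this step proves the lemma.
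\end{proof}

\section{Spectral estimates}
\label{s:spec}

On the scale $1/h$ our problem is close to the cubic Schr\"odinger equation on the line. We use this to estimate the linearized operator. The function
\begin{equation}
\label{eq:psi}
\psi(x)=\sqrt{2/g}\,h\sech(hx/\sqrt\kappa), \qquad \hat\psi(k)=\frac b{2\cosh\sigma k},
\end{equation}
solves $-\kappa\psi''+h^2\psi=g\psi^3$, and $\|\psi\|^2=4\sqrt\kappa\,h/g$.

\begin{lem}
\label{l:spec}
Suppose that $\zeta\in X$ and $|\hat\zeta-e\hat\psi|\le C\rho e^{-\sigma|k|}$. Let $T_\zeta v=3G(\zeta^2v)$. For small $h$ the following statements hold.

\noindent
{\rm(a)} For each $f\in X$ there are unique $v\in X$ and $\lambda\in\RR$ such that
\begin{equation}
\label{eq:lin}
v-T_\zeta v=f+\lambda\zeta', \qquad \la v,\zeta'\ra=0 .
\end{equation}
They satisfy $\|v\|+h^{3/2}|\lambda|\le C\|f\|$.

\noindent
{\rm(b)} Suppose also that $\zeta=G(\zeta^3)$, and let $Z=\{w\in X:(w,\zeta')_h=0\}$. Then $A=(1-T_\zeta)|_Z$ is self-adjoint for $(\cdot,\cdot)_h$, it has exactly one negative eigenvalue, and its inverse has norm at most $4$. Moreover,
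\begin{equation}
\label{eq:coer}
(Aw,w)_h+Ch\la w,\zeta\ra^2\ge c\|w\|_h^2, \qquad w\in Z .
\end{equation}
\end{lem}

\begin{proof}
Regard $T_\zeta$ as a compact operator on $L^2(\RR;\RR^N)$ with range in $X$, and pass to the variable $y=hx/\sqrt\kappa$. By \eqref{eq:res}, $h^2G\to ee^T(1-\partial_y^2)^{-1}$ in operator norm. By assumption $\zeta/h\to\sqrt{2/g}\,e\sech y$ in $H^1(dy)$. Hence $T_\zeta$ converges in norm to
\[
T_0v=6e\,(1-\partial_y^2)^{-1}\big(\sech^2y\;\ell(v)\big).
\]
Since $\ell(e)=1$, the nonzero eigenvalues of $T_0$, with algebraic multiplicities, are those of $6(1-\partial_y^2)^{-1}\sech^2y$. By the classical solution of the P\"oschl--Teller problem they are simple, and equal to
\[
\frac6{j(j+1)}=3,\ 1,\ \frac12,\ \dots
\]
The eigenvector for $1$ is $e\sech'$. Because this eigenvalue is algebraically simple, the limit of \eqref{eq:lin} is uniquely solvable. As $\|\zeta'\|$ is comparable to $h^{3/2}$, part (a) follows.

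In (b), $T_\zeta$ is self-adjoint for $(\cdot,\cdot)_h$, and $T_\zeta\zeta'=\zeta'$. By norm convergence it has a simple eigenvalue near $3$ and the simple eigenvalue $1$, and the rest of its spectrum lies below $3/4$. This gives the claims about $A$.

For \eqref{eq:coer} we apply the same argument to
\[
T_\zeta-\frac{3gh}{2\sqrt\kappa}\la\cdot,\zeta\ra G\zeta .
\]
This operator is also self-adjoint for $(\cdot,\cdot)_h$ and fixes $\zeta'$. The scalar operator describing its limit is $1-(1-\partial_y^2)^{-1}l$, where
\[
l=l_++3\la\cdot,\sech\ra\sech, \qquad l_+=-\partial_y^2+1-6\sech^2y .
\]
On odd functions $l=l_+\ge0$, with kernel spanned by $\sech'$. On even functions $l_+$ is invertible and has one negative eigenvalue. From $l_+(y\sech y)'=-2\sech y$ we get $1+3\la l_+^{-1}\sech,\sech\ra=-\frac12<0$, so $l>0$ on even functions. Hence $1$ is the largest eigenvalue of the limit operator, and it is simple. The same is true for small $h$, with a uniform gap, which proves \eqref{eq:coer}.
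\end{proof}

\section{The manifold of solitons}
\label{s:man}

We now construct a critical point of $\cE_0$, keeping track of its Fourier transform on all of $[-\pi,\pi]$. In this section we replace $\varphi$ by its restriction to $[0,\pi]$, extended by $\varphi(-k)=\overline{\varphi(k)}$, and by zero for $|k|>\pi$. Define $\eta_0\in X$ and a weighted norm by
\[
\hat\eta_0(k)=\frac{\varphi(k)}{2\cosh\sigma k}, \qquad
|v|_*=\sup_{|k|\le\pi}e^{\sigma|k|}\rho^{-3/2}|\hat v(k)|_e .
\]
For real $v$ it is enough to take the supremum over $k\ge0$.

\begin{prop}
\label{p:eta}
For small $h$ there is $\eta\in X$, continuous in $(s,h)$, such that
\[
\eta=G(\eta^3), \qquad |\eta-\eta_0|_*\le Ch^{1/2}.
\]
\end{prop}

Both $\eta_0$ and $\eta$ then satisfy the hypothesis of Lemma \ref{l:spec}. The proof needs two lemmas and the following inequality, valid for $\mu,\nu\ge0$:
\begin{equation}
\label{eq:conv}
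(\rho^\mu e^{-\sigma|k|})*(\rho^\nu e^{-\sigma|k|})\le C\rho^{\mu+\nu+1}e^{-\sigma|k|}.
\end{equation}
It is proved by integrating separately between $0$ and $k$ and over the complement. We put $m(k)=(1+e^{-2\sigma k})^{-1}$, so that $e^{\sigma k}\hat\eta_0=m\varphi$.

\begin{lem}
\label{l:resid}
We have $|G(\eta_0^3)-\eta_0|_*\le Ch^{1/2}$.
\end{lem}

\begin{proof}
Fix $k\in[0,\pi]$. All double integrals are over the plane $k_1+k_2+k_3=k$, with measure $dk_1dk_2$. Let
\[
F=\varphi(k_1)\varphi(k_2)\varphi(k_3), \qquad
M=m(k_1)m(k_2)m(k_3)-m(k){\bf 1}_{\{k_1,k_2,k_3\ge0\}} .
\]
By \eqref{eq:phi}, the Fourier transform of $G(\eta_0^3)-\eta_0$ at $k$ is $e^{-\sigma k}(H(k)+h^2)^{-1}B$, where
\[
B=\iint MF-h^2m(k)\varphi(k).
\]
The equation for $\psi$ says that $m^{*3}=(\kappa k^2+h^2)m/(2\kappa)$. Hence
\begin{equation}
\label{eq:M1}
\iint M=\frac{h^2m(k)}{2\kappa}.
\end{equation}
We also have
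\begin{equation}
\label{eq:M2}
\iint|M|\Big(\sum|k_j|\Big)^n\le Ch\rho^{n+1}, \qquad n=0,2 .
\end{equation}
Indeed, on the triangle where all $k_j\ge0$ we have $\sum|k_j|=k$ and $|M|\le2\sum e^{-2\sigma k_j}$. Off the triangle, let $q>0$ be the sum of the negative parts of the $k_j$. There $|M|\le e^{-2\sigma q}$ and $\sum|k_j|=k+2q$, and the set $\{0<q\le q_0\}$ has area $O(q_0(k+q_0))$.

By \eqref{eq:M2}, $|B|\le Ch\rho$. The bound \eqref{eq:cancel} holds for $F$ on the whole plane, since $F=0$ when some $|k_j|>\pi$. Using \eqref{eq:M1} we find
\begin{align*}
(e-ikd)\cdot B&=\iint M\big((e-ikd)\cdot F-2\kappa b\big)+h^2m(k)\big(b-(e-ikd)\cdot\varphi(k)\big)\\
&=O(h\rho^3)+O(h^2k^2).
\end{align*}
The first formula in \eqref{eq:res} now gives $|(H(k)+h^2)^{-1}B|\le Ch\rho\le Ch^{1/2}\rho^{3/2}$.
\end{proof}

\begin{lem}
\label{l:weight}
For $\zeta=\eta_0$, the solution of \eqref{eq:lin} satisfies $|v|_*\le C|f|_*$.
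\end{lem}

\begin{proof}
Assume $|f|_*=1$ and write $T=T_{\eta_0}$. Then $\|f\|\le Ch^2$, so Lemma \ref{l:spec} gives $\|v\|\le Ch^2$ and $|\lambda|\le Ch^{1/2}$. Since $|\eta_0'|_*\le Ch^{-1/2}$, we get $|v-Tv|_*\le C$. Also
\begin{equation}
\label{eq:low}
|\widehat{Tv}(k)|\le Ch^{-2}\|\eta_0^2\|\,\|v\|\le Ch^{3/2}.
\end{equation}
In particular $|v|_*$ is finite.

The bound \eqref{eq:low} is sufficient for $k=O(h)$. For larger $k$ we use the fact that $T$ is nearly a Volterra operator. For $0\le p\le\pi$,
\[
e^{\sigma p}\,\widehat{\eta_{0,r}^2}(p)=\big((m\varphi_r)*(m\varphi_r)\big)(p)=b^2e_r^2\,p+O(h+p^2).
\]
For all $p$ we have $|\widehat{\eta_0^2}(p)|\le C\rho(p)e^{-\sigma|p|}$, by \eqref{eq:conv}. Let $0<k\le\pi$ and $V(p)=e^{\sigma p}\hat v(p)$. In the integral $e^{\sigma k}\int\widehat{\eta_0^2}(k-p)\hat v(p)\,dp$, the region $p<0$ contributes $O(h^{5/2}\rho)|v|_*$ and the region $p>k$ contributes $O(h^2\rho^{3/2})|v|_*$. Therefore
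\[
e^{\sigma k}\,\widehat{\eta_{0,r}^2v_r}(k)=b^2e_r^2\int_0^k(k-p)V_r(p)\,dp+O\Big(k^2\int_0^k|V|\Big)+O(h\rho^{5/2})|v|_* .
\]
The second formula in \eqref{eq:res} and the identity $3gb^2=6\kappa$ give
\begin{equation}
\label{eq:volt}
e^{\sigma k}|\widehat{Tv}(k)|_e\le\frac6{k^2}\int_0^k(k-p)|V(p)|_e\,dp+C\int_0^k|V|_e+Ch\rho^{1/2}|v|_* .
\end{equation}
If $k\ge Kh$ with $K\ge25$, then
\[
\frac6{k^2}\int_0^k(k-p)\rho(p)^{3/2}dp\le\frac{24}{35}\,\frac{\rho^{7/2}}{k^2}\le\frac34\rho^{3/2}.
\]
Put $Y(k)=\sup_{0\le p\le k}\rho(p)^{-3/2}|V(p)|_e$. Using \eqref{eq:low} for $k\le Kh$ and \eqref{eq:volt} for $k\ge Kh$, we obtain
\[
Y(k)\le C_K+\frac34Y(k)+C\int_0^kY+\frac CK|v|_* ,
\]
with $C$ independent of $K$. Gronwall's inequality gives $|v|_*=Y(\pi)\le C'(C_K+|v|_*/K)$. We conclude by taking $K\ge2C'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:eta}]
We put $\eta=\eta_0+v$ and solve
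\[
v-T_{\eta_0}v=G(\eta_0^3)-\eta_0+G(3\eta_0v^2+v^3)+\lambda\eta_0', \qquad \la v,\eta_0'\ra=0 .
\]
By \eqref{eq:conv} and $(H(k)+h^2)^{-1}=O(\rho^{-2})$,
\[
|G(\eta_0v_1v_2)|_*\le C|v_1|_*|v_2|_*, \qquad |G(v_1v_2v_3)|_*\le C|v_1|_*|v_2|_*|v_3|_* .
\]
Lemmas \ref{l:resid} and \ref{l:weight} and the contraction principle give a solution with $|v|_*\le Ch^{1/2}$. We choose $e(s)$ continuously for $s\in\RR$. Locally in $(s,h)$ the norms $|v|_*$ are uniformly equivalent to $\sup|\hat v|$, and the data of the contraction are continuous. Hence so is $\eta$.

It remains to show that $\lambda=0$. We have $\eta-G(\eta^3)=\lambda\eta_0'$, so the translation invariance of $\cE_0$ gives
\[
0=d\cE_0(\eta)\eta'=\lambda(\eta_0',\eta_0'+v')_h .
\]
Here $\|\eta_0'\|_h^2\ge ch^5$. By \eqref{eq:phi}, $(H(k)+h^2)\varphi(k)=O(\rho^2)$, and so $(\eta_0',v')_h=O(h^7)$. Thus $\lambda=0$.
\end{proof}

\section{The effective Hamiltonian}
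\label{s:eff}

We next show that the restriction of $\cE$ to the curve $\{\eta(\cdot-a)\}$ determines the nearby solitons of the lattice and their stability. Let $Z$ and $A$ be as in Lemma \ref{l:spec} with $\zeta=\eta$, and put
\[
F(a,w)=\cE\big((\eta+w)(\cdot-a)\big)=\cE_0(\eta+w)+\cU(a,\eta+w), \quad w\in Z,
\qquad \Delta=h^{1/2}e^{-\pi\sigma}.
\]

\begin{lem}
\label{l:red}
There is $c_0>0$ such that, for small $h$, the function $F(a,\cdot)$ has exactly one critical point $w(a)$ with $\|w\|_h\le c_0h^{3/2}$. It is smooth and $1$-periodic in $a$. We have $\|\partial_a^jw\|_h\le C\Delta$ for $j\le2$, and the Hessian of $F(a,\cdot)$ at $w(a)$ is $A+O(h^2)$. The function $W(a)=F(a,w(a))$ satisfies
\begin{equation}
\label{eq:W}
W(a)=\cE_0(\eta)-\pi e^{-2\pi\sigma}\Big(\Re\big(Se^{-2\pi ia}\big)+O(h^{1/2})\Big) \quad\text{in } C^2(\RR/\ZZ).
\end{equation}
\end{lem}

\begin{proof}
We estimate the derivatives of $\cU(a,\cdot)$ at $\eta$ in the norm $\|\cdot\|_h$. The same estimates hold after differentiating in $a$, since that only shifts the cosine and multiplies it by a constant.

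By \eqref{eq:conv}, the Fourier transform of $\cos(2\pi(x+a))\eta^3$ is $O(e^{-\sigma(2\pi-|k|)})$ on $[-\pi,\pi]$. Hence, by \eqref{eq:sob},
\begin{equation}
\label{eq:U1}
|d\cU(a,\eta)w|\le C\Big(\int_{-\pi}^\pi\rho^{-2}e^{-2\sigma(2\pi-|k|)}dk\Big)^{1/2}\|w\|_h\le C\Delta\|w\|_h .
\end{equation}
The second derivative is $-6\sum_r\int\cos(2\pi(x+a))\eta_r^2w_r^2\,dx$. The part of $\eta^2$ with frequencies outside $[-1,1]$ is $O(e^{-c/h})$ in $L^\infty$. The remaining part is $O(h^2)$ in $L^\infty$, and it interacts only with the frequencies $|k|\ge\pi-1$ of $w$. Therefore
\begin{equation}
\label{eq:U2}
|d^2\cU(a,\eta)(w,w)|\le Ch^2\|w\|_h^2 .
\end{equation}
By \eqref{eq:sob} and $\|\eta\|_{L^\infty}\le Ch$, the cubic and quartic terms of $F(a,\cdot)$ have norms $O(h^{-3/2})$ and $O(h^{-3})$.

So on the ball $\|w\|_h\le c_0h^{3/2}$ the Hessian of $F(a,\cdot)$ is $A+O(h^2+h^{-3/2}\|w\|_h)$, while its gradient at $0$ is $O(\Delta)$. For small $c_0$ the map $w\mapsto w-A^{-1}\nabla_wF$ is a contraction of this ball. This gives $w(a)=O(\Delta)$. Differentiating $\nabla_wF(a,w(a))=0$ gives the same bound for $\partial_aw$ and $\partial_a^2w$. Expanding $F$ in powers of $w$ we conclude that
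\[
W(a)=\cE_0(\eta)+\cU(a,\eta)+O(\Delta^2) \quad\text{in } C^2, \qquad \Delta^2=he^{-2\pi\sigma}.
\]
Finally, with $\Phi=e^{\sigma k}\hat\eta$,
\[
\cU(a,\eta)=-\pi e^{-2\pi\sigma}\Re\Big(e^{-2\pi ia}\sum_r\Phi_r^{*4}(2\pi)\Big).
\]
By Proposition \ref{p:eta}, $\Phi$ is uniformly bounded and $\|\Phi-{\bf 1}_{[0,\pi]}\varphi\|_{L^1}\le Ch^{1/2}$. The sum is therefore $S+O(h^{1/2})$. This proves \eqref{eq:Heff} and \eqref{eq:W}.
\end{proof}

From now on suppose that $S(s)$ never vanishes. By \eqref{eq:W}, $W$ has exactly two critical points in each period, both nondegenerate. One is a minimum at
\[
a_*(s,h)=\frac1{2\pi}\arg S(s)+O(h^{1/2}), \qquad W''(a_*)\ge ce^{-2\pi\sigma},
\]
and the other is a maximum at $a_*+\frac12+O(h^{1/2})$. We define
\[
Q(s,h)=(\eta+w(a_*))(\cdot-a_*),
\]
and we introduce the operators $L_+=H+h^2-3Q^2$ and $L_-=H+h^2-Q^2$ on $\ell^2(\ZZ;\RR^N)$.

\begin{prop}
\label{p:Q}
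For small $h$, the sequence $Q(s,h)$ solves $(H+h^2)Q=Q^3$. It is smooth in $(s,h)$ and satisfies \eqref{eq:shift}. The operators $L_\pm$ are bounded below by a positive constant on $\{z:\la z,Q\ra=0\}$, and $\partial_h\|Q\|^2>0$.
\end{prop}

\begin{proof}
Since $w(a)$ is exponentially small, $(\eta'+\partial_xw(a),\eta')_h\neq0$. So $(a,w)\mapsto(\eta+w)(\cdot-a)$ is a local diffeomorphism from $\RR\times Z$ to $X$ near $(a,w(a))$. Hence $Q$ is a critical point of $\cE$.

Every $z\in X$ can be written uniquely as
\[
z=\xi\,\frac d{da}\Big|_{a=a_*}(\eta+w(a))(\cdot-a)+y(\cdot-a_*), \qquad \xi\in\RR,\quad y\in Z .
\]
Because $\nabla_wF(a,w(a))=0$ for all $a$, the Hessian has no cross term in these coordinates:
\begin{equation}
\label{eq:hess}
\la L_+z,z\ra=W''(a_*)\xi^2+(Ay,y)_h+O(h^2)\|y\|_h^2 .
\end{equation}
Thus $L_+$ is invertible and has exactly one negative eigenvalue. Since $Q$ is continuous in $(s,h)$ by construction, the implicit function theorem shows that it is smooth.

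Replacing $s$ by $s+1$ changes $e$, $\eta$ and $w$ at most by a common sign, and does not change $W$. So $a_*(s+1,h)-a_*(s,h)$ is an integer. It equals $D+O(h^{1/2})$, hence $D$. This proves \eqref{eq:shift}.

Now suppose that $\la z,Q\ra=0$. Translations preserve the norm, so by \eqref{eq:sob}
\[
|\la y,\eta+w\ra|=|\xi\la\partial_aw,\eta+w\ra|\le Ch^{-1/2}\Delta|\xi| .
\]
In \eqref{eq:coer} we may replace $\zeta=\eta$ by $\eta+w$, at an exponentially small cost. Then \eqref{eq:hess} gives
\[
\la L_+z,z\ra\ge\big(W''(a_*)-C\Delta^2\big)\xi^2+c\|y\|_h^2\ge(c-Ch)e^{-2\pi\sigma}\xi^2+c\|y\|_h^2 .
\]
This is the lower bound for $L_+$.

The operator $K=(H+h^2)^{-1}Q^2$ on $\ell^2$ is compact and self-adjoint for $(\cdot,\cdot)_h$, and $KQ=Q$. Since $L_+=(H+h^2)(1-3K)$ has only one negative eigenvalue, all other eigenvalues of $K$ are at most $1/3$. So $L_-=(H+h^2)(1-K)$ is nonnegative, and $0$ is an isolated simple eigenvalue with eigenvector $Q$.

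Finally, $L_+^{-1}Q$ spans the $L_+$-orthogonal complement of the hyperplane $Q^\perp$, on which $L_+$ is positive. Hence $\la L_+^{-1}Q,Q\ra<0$. Since $\partial_hQ=-2hL_+^{-1}Q$, we get $\partial_h\|Q\|^2>0$.
\end{proof}

The construction accounts for all real solitons near the manifold. Indeed, suppose that $u$ is a critical point of $\cE$ with $\inf_a\|u(\cdot+a)-\eta\|_h\le c_0h^{3/2}$, where $c_0$ is small. The infimum is attained, and at a minimizing $a$ we have $u(\cdot+a)-\eta\in Z$. So $u$ comes from a critical point of $W$. The maxima of $W$ give saddle points of the energy at fixed power, and these also move by $D$ cells per cycle.

\section{Proof of Theorem \ref{t:1}}
\label{s:t1}

By Proposition \ref{p:eta} and Lemma \ref{l:red}, $Q(s,h)-e\psi(\cdot-a(s))$ is $O(h^2)$ in $L^\infty$ and $O(h^{3/2})$ in $L^2$. In particular $\|Q\|^2=4\sqrt\kappa\,h/g+O(h^2)$. By Proposition \ref{p:Q}, for small $P$ the equation $\|Q(s,h)\|^2=P$ has a unique small solution $h(s)$, which is smooth and periodic. Setting $Q(s)=Q(s,h(s))$ proves (i).

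For (ii) we fix $P$ and let all constants depend on it. By \eqref{eq:shift} they are uniform in $s=\varepsilon t\in\RR$. A subscript $s$ denotes a derivative, and we note that $\la Q_s,Q\ra=0$. The solution $u$ is global, since its norm is conserved. While it is close to the circle $\{e^{i\gamma}Q\}$, we use the nearest point of that circle to write
\[
u=e^{i\gamma}(Q+w), \qquad w=w_1+iw_2, \qquad \la w_2,Q\ra=0, \qquad 2\la w_1,Q\ra=-\|w\|^2 .
\]
The last identity follows from $\|u\|=\|Q\|$, and we have $\|w(0)\|\le\varepsilon$. With $\nu=\dot\gamma-h^2$, multiplying \eqref{eq:nls} by $e^{-i\gamma}$ and taking the real part gives
\begin{equation}
\label{eq:w2}
-\partial_tw_2=L_+w_1+\nu(Q+w_1)+O(\|w\|^2).
\end{equation}
We pair this with $Q$ and use $\la\partial_tw_2,Q\ra=-\varepsilon\la w_2,Q_s\ra$, to find $\nu=O(\|w\|)$. Pairing with $Q_s$ then gives
\begin{equation}
\label{eq:corr}
\frac d{dt}\la Q_s,w_2\ra=-\la L_+Q_s,w_1\ra+O(\varepsilon\|w\|+\|w\|^2).
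\end{equation}

Let
\[
\cH(s,u)=\frac12\la H(s)u,u\ra-\frac14\sum_{n,r}|u_{n,r}|^4, \qquad \Lambda=\cH(s,u)-\cH(s,Q).
\]
Since $u$ and $Q$ have the same norm,
\[
\Lambda=\tfrac12\la L_+w_1,w_1\ra+\tfrac12\la L_-w_2,w_2\ra+O(\|w\|^3).
\]
By Proposition \ref{p:Q}, $\Lambda$ is comparable to $\|w\|^2$ for small $w$. Only the explicit dependence of $\cH$ on $s$ contributes to its derivative. Differentiating the equation for $Q$ gives $H_sQ=-L_+Q_s-(h^2)_sQ$, and so
\[
\dot\Lambda=\frac\varepsilon2\big(\la H_su,u\ra-\la H_sQ,Q\ra\big)=-\varepsilon\la L_+Q_s,w_1\ra+O(\varepsilon\|w\|^2).
\]
We remove the linear term by setting
\[
\widetilde\Lambda=\Lambda-\varepsilon\la Q_s,w_2\ra+C_1\varepsilon^2 .
\]
As in \cite{HZ}, this amounts to subtracting from $w$ an approximate solution of the forced linear equation, which here is $i\varepsilon L_-^{-1}Q_s$. For large $C_1$, $\widetilde\Lambda$ is comparable to $\|w\|^2+\varepsilon^2$. By \eqref{eq:corr},
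\[
\Big|\frac d{dt}\widetilde\Lambda\Big|\le C\varepsilon(\|w\|^2+\varepsilon\|w\|)\le C\varepsilon\widetilde\Lambda .
\]
Hence $\|w(t)\|\le C\varepsilon e^{C\varepsilon t}$ as long as $w$ stays small. On the interval in \eqref{eq:t1} the right side is at most $C\varepsilon^{1-\delta}$, so a continuity argument completes the proof. \qed

\section{Proof of Theorem \ref{t:2}}
\label{s:t2}

We compute both integers by perturbation from the uniform chain $\alpha=0$, regarded as a lattice with $N$ sites per cell. If $u_j=e^{ikj/N}\chi_j$, with $\chi$ of period $N$, then \eqref{eq:chain} acts on $\chi$ by
\[
(\widetilde H(k)\chi)_r=-J_re^{ik/N}\chi_{r+1}-J_{r-1}e^{-ik/N}\chi_{r-1}+V_r\chi_r, \qquad r\in\ZZ/N\ZZ .
\]
At $\alpha=0$ the eigenvectors are $(e^{2\pi ijr/N})_r$, with eigenvalues $\omega(k+2\pi j)$, where $\omega(k)=2-2\cos(k/N)$. So \eqref{eq:hyp} holds at $\alpha=0$. It persists for small $\alpha$, because $E$ is even in $k$.

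Let ${\bf 1}=(1,\dots,1)$. A direct computation gives
\begin{equation}
\label{eq:p}
p(k):=-\sum_re^{2\pi ir/N}\big(\partial_\alpha\widetilde H(k){\bf 1}\big)_r=N'\Big(\beta+\tau\cos\frac{k-\pi}N\Big),
\end{equation}
where $N'=N$ for $N\ge3$ and $N'=4$ for $N=2$. Subtracting the scalar $E(0,s)$ from $H$ does not change $p$.

\subsection{The Stokes constant}
Apply Lemma \ref{l:phi} to the uniform chain with one site per cell, and rescale. We obtain a real continuous function $f$ on $[0,2\pi N)$ with
\[
\omega f=f*f*f, \qquad f(k)=\sqrt2/N+O(k^2).
\]
It is positive, since at a first zero the right side of the equation would be positive. We define
\[
I=\int_0^\pi f(k)f(2\pi-k)\,dk, \qquad
\theta_N=\frac1I\int_0^\pi\cos\Big(\frac{k-\pi}N\Big)f(k)f(2\pi-k)\,dk .
\]
Then $0\le\cos(\pi/N)<\theta_N<1$.

\begin{lem}
\label{l:S}
With $x_0=(N-1)/(2N)$ we have, uniformly in $s$,
\[
S=4N'Ie^{-2\pi ix_0}\,\alpha\,(\beta+\theta_N\tau)+O(\alpha^2).
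\]
\end{lem}

\begin{proof}
Write the solution of \eqref{eq:phi} as $\varphi_r=e^{ik(r/N-x_0)}\chi_r$. Then
\[
\widetilde H(k)\chi=\chi^{*3}, \qquad
S=e^{-2\pi ix_0}\sum_re^{2\pi ir/N}\big({\bf 1}_{[0,\pi]}\chi_r\big)^{*4}(2\pi).
\]
At $\alpha=0$ we have $e_r=N^{-1/2}$, $d_r=(r/N-x_0)e_r$ and $be_r=\sqrt2/N$. By uniqueness $\chi_r=f$ for all $r$, and so $S=0$.

Let $y=\sum_re^{2\pi ir/N}\partial_\alpha\chi_r|_{\alpha=0}$ on $[0,\pi]$, extended by zero. Let $f_0={\bf 1}_{[0,\pi]}f$ and $f_1={\bf 1}_{(\pi,2\pi]}f$. Differentiating the two equations at $\alpha=0$ gives
\begin{gather*}
\omega(2\pi-k)y-3f_0*f_0*y=pf \quad\text{on }[0,\pi],\\
\partial_\alpha S=4e^{-2\pi ix_0}\int_0^\pi y(k)f_0^{*3}(2\pi-k)\,dk .
\end{gather*}
On $(\pi,2\pi)$ the equation for $f$ reads $f_0^{*3}=\omega f_1-3f_0*f_0*f_1$, because $f_1*f_1$ vanishes there. We insert this and use the commutativity of convolution:
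\begin{align*}
\int_0^\pi y(k)f_0^{*3}(2\pi-k)\,dk&=\int_0^\pi f(2\pi-k)\big(\omega(2\pi-k)y(k)-3(f_0*f_0*y)(k)\big)\,dk\\
&=\int_0^\pi p(k)f(k)f(2\pi-k)\,dk .
\end{align*}
By \eqref{eq:p} the last integral is $N'I(\beta+\theta_N\tau)$.
\end{proof}

It follows that, for small $\alpha>0$, $S$ does not vanish and $D=\wind(\beta+\theta_N\tau)$.

\subsection{The Chern number}
The Stokes constant involves an average of $p$ over $[0,\pi]$. The Chern number, by contrast, sees only the value at the edge of the Brillouin zone, $z=p(\pi)/N$. This is a positive multiple of $\beta+\tau$.

For $k\in[0,\pi]$ away from $\pi$, the lowest eigenvalue of $\widetilde H(k)$ is simple, with eigenvector $N^{-1/2}{\bf 1}+O(\alpha)$. For $k$ near $\pi$, the spectral subspace of the two lowest eigenvalues has an orthonormal basis within $O(\alpha)$ of $N^{-1/2}{\bf 1}$ and $N^{-1/2}(e^{-2\pi ir/N})_r$. The modulations in \eqref{eq:chain} have mean zero. So by first order perturbation theory and \eqref{eq:p}, the matrix of $\widetilde H(k)$ on this subspace is, up to a scalar,
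\[
\begin{pmatrix}\omega(k)&-\alpha\bar z\\-\alpha z&\omega(2\pi-k)\end{pmatrix}+O\big(\alpha^2+\alpha|k-\pi|\big).
\]
The eigenvalues of the displayed matrix differ by at least $c(\alpha+|k-\pi|)$. Hence the lowest band is isolated, and the error changes its eigenvector by $O(\alpha)$.

Since $\omega(k)\le\omega(2\pi-k)$, the lower unit eigenvector of the displayed matrix has first component of modulus at least $1/\sqrt2$. We can therefore fix the phase of the lowest eigenvector $\chi(k,s)$ by requiring $\chi\cdot{\bf 1}>0$ for $0\le k\le\pi$, and put $\chi(-k,s)=\overline{\chi(k,s)}$. The vectors $\Psi_r=e^{ikr/N}\chi_r$ are continuous on $[-\pi,\pi]\times\RR/\ZZ$, and
\[
\Psi_r(\pi,s)=\frac1{\sqrt{2N}}\Big(e^{i\pi r/N}+\frac z{|z|}e^{-i\pi r/N}\Big)+O(\alpha), \qquad \Psi(-\pi,s)=\overline{\Psi(\pi,s)} .
\]
So $\Psi(\pi,s)=(z/|z|+O(\alpha))\Psi(-\pi,s)$, and $\Ch=\wind(\beta+\tau)$.

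Finally let $N\ge3$ and $n_1,n_2\in\ZZ$. Since $\theta_N\ne1$, the equations $\beta+\tau=e^{2\pi in_1s}$ and $\beta+\theta_N\tau=e^{2\pi in_2s}$ can be solved for $\beta$ and $\tau$. This gives $(\Ch,D)=(n_1,n_2)$. \qed

\medskip

We end with two comments on the scope of these results. Both $D$ and $\Ch$ are unchanged by small perturbations of the matrices $H_j(s)$. The pumps of Theorem \ref{t:2} which violate \eqref{eq:law} therefore lie in an open set of counterexamples.

Theorem \ref{t:1} does not cover cycles on which $S$ vanishes, or solitons of the higher bands. It also takes the limits in the order used in \eqref{eq:law}, with $\varepsilon\to0$ at fixed $P$. Since \eqref{eq:Heff} is exponentially small, we expect that $\varepsilon$ must be exponentially small in $1/P$ for the transport to be quantized, but we do not prove this.

\end{document}
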